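\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}

\title{Dynamic Geometric Set Cover for Squares\\ with Cube-Root Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider set cover for axis-aligned squares in the plane, where both points and squares may be inserted and deleted. We maintain an $O(1)$-approximate cover, whenever a cover exists, together with an estimate of its size, in $\OO(n^{1/3})$ worst-case time per update. This improves the $O(n^{2/3+\delta})$ bound of Chan and He [SoCG 2021] and the $O(n^{1/2+\delta})$ bound of Chan, He, Suri, and Xue [SODA 2022], and it meets the $n^{1/3-o(1)}$ conditional lower bound of Dallant and Iacono [ESA 2022]. Only the size estimate is randomized or expensive: the cover itself can be represented deterministically with polylogarithmic update time and reported in $\OO(\OPT)$ time. If one must also decide after each update whether a cover exists, we obtain $\OO(\sqrt n)$ deterministic worst-case update time. Both results extend to trade-offs between update and query time, and a polynomial improvement of either trade-off would give a truly subcubic algorithm for online matrix-vector multiplication.
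\end{abstract}

\section{Introduction}

In dynamic geometric set cover, inserting a single object can reduce the optimum from linear to constant. A data structure with sublinear update time must therefore keep its solution implicitly. Chan and He~\cite{CH21} were the first to achieve this for squares of arbitrary sizes. In this paper, we close the polynomial gap that has remained between the upper bounds and the conditional lower bound for their problem.

\subparagraph*{Static geometric set cover.}
The input is a set $X$ of points and a set $S$ of closed axis-aligned squares, with $|X|+|S|\le n$. The goal is to cover $X$ by as few squares of $S$ as possible, and $\OPT$ denotes this minimum number. The problem is NP-hard. Constant-factor approximations follow from the multiplicative weight update (MWU) method and $\eps$-nets of size $O(1/\eps)$~\cite{BG95,Cla93,CV07}.

\subparagraph*{Dynamic geometric set cover.}
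Agarwal et al.~\cite{ACSXX20} introduced the setting in which both $X$ and $S$ undergo insertions and deletions. A data structure represents an approximate solution and supports three queries (see~\cite{CHSX22}). A \emph{size query} asks for an approximation of $\OPT$, a \emph{membership query} asks whether a given object is in the solution, and a \emph{reporting query} lists the solution in output-sensitive time.

For arbitrary squares, Chan and He~\cite{CH21} maintained an $O(1)$-approximation in $O(n^{2/3+\delta})$ time per update, for any fixed $\delta>0$. Chan, He, Suri, and Xue~\cite{CHSX22} lowered this to $O(n^{1/2+\delta})$, the best bound known to us. Both results are amortized and Monte Carlo, and their approximation factors depend on $\delta$. Khan et al.~\cite{KLRSW23} obtained polylogarithmic update time, but with a polylogarithmic approximation factor and a fixed set of objects. In the other direction, Dallant and Iacono~\cite{DI22} proved that updates or size queries need $n^{1/3-o(1)}$ time, unless online Boolean matrix-vector multiplication (OMv)~\cite{HKNS15} has a truly subcubic algorithm.

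\subparagraph*{New results.}
Our main result (Theorem~\ref{thm:main}) is an $O(1)$-approximation with $\OO(n^{1/3})$ worst-case update time, where $\OO$ hides factors polylogarithmic in $n$. The approximation factor is an absolute constant. Size queries take $O(1)$ time, membership queries take $\OO(1)$ time, and reporting takes $\OO(\OPT)$ time.

More generally, for any $u\in[1,n]$, we support updates in $\OO(u)$ time and size queries in $\OO(\sqrt{n/u})$ time, with the same bounds for membership and reporting. If the size is needed only up to a factor $O(\lambda)$, the update time $\OO(n^{1/3})$ drops to $\OO((n/\lambda)^{1/3})$.

These guarantees concern the moments at which a cover exists. The updates may pass through infeasible instances, and the data structure then charges one unit for each point that lies in no square. A reporting query reveals such points, but a size query does not. To decide feasibility as well, we give a deterministic structure with $\OO(u)$ update time and $\OO(n/u)$ query time (Theorem~\ref{thm:det}). For $u=\sqrt n$, it removes the factor $n^\delta$, the amortization, and the randomization from the bound of~\cite{CHSX22}.

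Section~\ref{sec:omv} shows that a polynomial improvement to any of these trade-offs would yield a truly subcubic OMv algorithm. Relative to OMv, the right exponent is thus $1/3$ for approximating the optimum and $1/2$ for deciding feasibility.

\subparagraph*{Remarks.}
All stored data and the cover itself are deterministic. The size estimate of Theorem~\ref{thm:main} uses fresh random bits each time. It is correct with high probability (w.h.p.), meaning probability $1-n^{-c}$ for any desired constant $c$, even against an adversary who sees the entire state. We do not know how to derandomize it within the same time bound. Reporting costs polylogarithmic rather than constant time per square, and we have not tried to optimize logarithmic factors.

We claim no unconditional lower bound. In view of the recent algorithms for 3SUM and APSP~\cite{AV26}, we state the connection with OMv as a reduction. Our upper bounds rely on no conjecture.

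\subparagraph*{Techniques.}
From Chan and He~\cite{CH21} we take the division into small and large $\OPT$, the distinction between short and long squares in a quadtree cell, and the idea of running MWU with implicit multiplicities.

For small $\OPT$ (Section~\ref{sec:small}), we improve their $\OO(\OPT^2)$ running time to $\OO(\OPT)$. We explore a balanced quadtree from the top, as in the $O(\log n)$-approximation of Khan et al.~\cite{KLRSW23}, but we stop as soon as a cell can be finished with $O(\log n)$ squares. This pays for the additive error of the recursion, in the spirit of~\cite{ACSXX20,CHSX22}.

The main new ingredient is for large $\OPT$ (Section~\ref{sec:large}). We want to sample the cells that contribute to the solution, although one update may change all of them. With $\OO(u)$ time per update, we maintain random access to an implicit list of $\OO(\OPT+n/u)$ cells that includes every contributing cell. Then $\OO(1+n/(u\cdot\OPT))$ samples suffice to estimate the size of the solution. The three costs $u$, $\OPT$, and $n/(u\cdot\OPT)$ balance at $n^{1/3}$.

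\section{Review of Quadtree Decompositions}\label{sec:review}

We treat $n$ as a fixed upper bound on the input size, and assume that the points are distinct and that the input lies in $[0,1)^2$. A \emph{box} is a half-open square obtained from $[0,1)^2$ by repeatedly passing to one of the four quadrants. As usual for quadtrees~\cite{EGS05}, we assume that the smallest box containing two given points can be found in constant time.

For every $p\in X$, we add to $S$ a \emph{dummy} square $\{p\}$ of side length zero. The other squares are \emph{real}. From now on, $\OPT$ refers to this augmented instance, which is always feasible. If the real squares cover $X$, the dummies do not change $\OPT$.

We describe a square by the four coordinates of its sides and a flag marking dummies. A subset of $X$ or $S$ is \emph{simple} if it is given by a Boolean combination of $O(1)$ comparisons between a coordinate and a number. Dynamic range trees~\cite{WL85} use $\OO(n)$ space, and support updates and counting in simple sets in $\OO(1)$ deterministic worst-case time. By binary search, they also find the element of a simple set with a given rank in any coordinate.

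\subparagraph*{Cells.}
For a finite point set $P$, call a box \emph{branching} if at least two of its quadrants contain points of $P$. Consider each non-branching box $B$ that is either $[0,1)^2$ or a quadrant of a branching box. If $|B\cap P|\le1$, then $B$ is a \emph{cell of $P$}. Otherwise $B\setminus H$ is a cell of $P$, where the \emph{hole} $H$ is the smallest box containing $B\cap P$. These are the regions of the compressed quadtree of $P$, and they partition $[0,1)^2$. Adding a point to $P$ creates at most one branching box. It replaces the cell containing the point by at most five cells and leaves the other cells unchanged.

Ordering the quadrants of every box in a fixed way gives the \emph{Z-order} on $[0,1)^2$, in which each box is an interval. A \emph{gap} of $P$ is a maximal interval without points of $P$. A cell is either one interval with at most one point of $P$, or at most two intervals with none. Hence it meets at most two gaps.

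\subparagraph*{A balanced tree of cells.}
We use a form of the deterministic skip quadtree of Eppstein, Goodrich, and Sun~\cite{EGS05}. Let $h=\lceil\log_2n\rceil+1$. Store $X$ in Z-order at the leaves of a 2-3 tree. For $0\le i<h$, let $P_i$ consist of the first point below each node of height $i$; for heights above the root, take the first point of $X$. Then $X=P_0\supseteq\dots\supseteq P_{h-1}$ and $|P_{h-1}|\le1$. Each gap of $P_{i+1}$ contains at most two points of $P_i$, and an update changes $O(1)$ elements of each $P_i$.

The cells of $P_i$ form level $i$ of a tree $\TT$, with parents given by containment. We write $\Gamma_v$ for the cell of a node $v$. The tree has $h$ levels and $O(n)$ nodes, and each leaf cell contains at most one point of $X$. A cell of $P_{i+1}$ contains at most four points of $P_i\setminus P_{i+1}$, so a node has at most $17$ children. An update creates and destroys $O(1)$ nodes per level. By keeping the Z-order intervals of each level in a search tree, we can locate points, find parents and children, and update $\TT$ in $\OO(1)$ worst-case time.

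\subparagraph*{Short and long squares.}
A square is \emph{short} for a cell if it has a corner in the cell, and \emph{long} otherwise. The lines through the sides of $H$ cut a cell $B\setminus H$ into at most eight half-open rectangles, which we call its \emph{tiles}. A cell without a hole is a single tile. The following observation is essentially from~\cite{CH21} (see also~\cite{KLRSW23}).

\begin{lemma}\label{lem:long}
Let $T$ be a tile of a cell $\Gamma$, and let $S'$ be a set of squares that are long for $\Gamma$. Then $T\setminus\bigcup S'$ is a possibly empty rectangle, and at most four squares of $S'$ suffice to cover $T\cap\bigcup S'$. If $S'$ is simple, the rectangle and these squares can be found in $\OO(1)$ time.
\end{lemma}
\begin{proof}
Let $T=I\times J$, and let $s=[x^-,x^+]\times[y^-,y^+]\in S'$ meet $T$ and have side length $\sigma$. Since $T$ contains no corner of $s$, we may assume by symmetry that $y^-,y^+\notin J$. Then $J\subseteq[y^-,y^+]$.

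Suppose that both $x^-$ and $x^+$ lie in $I$. Then $|J|\le\sigma<|I|$, so $T$ is not a box, and $\Gamma$ has the form $B\setminus H$. The length $|J|$ is a positive multiple of the side length of $H$. Thus $I$ is not the $x$-range of $H$, and so it is disjoint from that range. As $\sigma$ is less than the side length of $B$, one of $y^-,y^+$ lies in the $y$-range of $B$. This gives a corner of $s$ in $B\setminus H$, a contradiction.

Hence $x^-\le\inf I$ or $x^+\ge\sup I$. Accordingly, $s\cap T$ equals $T\cap\{x\le x^+\}$ or $T\cap\{x\ge x^-\}$. Together with the symmetric cases, we get four classes of squares, each defined by three comparisons. Within a class, the intersections with $T$ are nested, and we take the extreme square.
\end{proof}

With respect to weighted squares, the \emph{depth} of a point is the total weight of the squares containing it. Nets of linear size are known for squares~\cite{CV07}. We include a short deterministic construction.

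\begin{lemma}\label{lem:net}
Given squares with positive weights of total $W$ and an integer $r\ge1$, we can select $O(r)$ of them that cover all points of depth at least $W/r$, in time polynomial in $r$ and the number of squares.
\end{lemma}
\begin{proof}
Give each location the total weight of the squares with a corner there. These weights sum to at most $4W$. Scan the locations in Z-order, and put the current one in $P$ whenever the weight accumulated since the last choice reaches $W/(2r)$. Then $|P|\le8r$, and each gap has weight less than $W/(2r)$. For each cell $\Gamma$ of $P$, the squares with a corner in $\Gamma\setminus P$ therefore weigh less than $W/r$. So a point of $\Gamma$ of depth at least $W/r$ lies in a square that is long for $\Gamma$ or has a corner in $P$. Select the squares that Lemma~\ref{lem:long} gives for each tile of each cell. In addition, for each $p\in P$ and each of the four types of corner, select the largest square with that corner at $p$.
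\end{proof}

\section{Axis-Aligned Squares}

For a node $v$ of $\TT$, let $S_v$ be the set of squares that are short for $\Gamma_v$. Let $E_v$ be the set of points of $X\cap\Gamma_v$ that lie in no long square for $\Gamma_v$, and let $\OPT_v$ be the minimum number of squares needed to cover $E_v$. The set $S_v$ is simple. By Lemma~\ref{lem:long}, $E_v$ consists of the points in at most eight rectangles, which we can find in $\OO(1)$ time.

Every square containing a point of $E_v$ belongs to $S_v$, and a square has only four corners. Therefore
\begin{equation}\label{eq:pack}
\sum_{v\in V}\OPT_v\le4\,\OPT\qquad\text{for every set $V$ of nodes with pairwise disjoint cells.}
\end{equation}
At the root we have $E_v=X$, and for a child $w$ of $v$ we have
\begin{equation}\label{eq:child}
E_w=(E_v\cap\Gamma_w)\setminus\bigcup(S_v\setminus S_w).
\end{equation}

\subsection{Algorithm for Small OPT}\label{sec:small}

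We define a cover $C$ that can be computed in $\OO(\OPT)$ time and can also be inspected locally. The same cover will serve when $\OPT$ is large.

\subsubsection{Data structures}
We keep only the tree $\TT$ and the range trees for $X$ and $S$. An update takes $\OO(1)$ time.

\subsubsection{Computing a solution}

\subparagraph*{Covers of logarithmic size.}
Let $Y\subseteq X$ be simple and nonempty, and let $k\le h$ be a positive integer. We first show how to find a cover of $Y$ of size $O(k)$, or conclude that $Y$ has no cover of size at most $k$, in $\OO(1)$ time. We use the MWU method~\cite{BG95,Cla93}.

Keep a multiset $Q$ of points of $Y$, initially empty. A square $s$ has weight $2^{|Q\cap s|}$, and $W$ denotes the total weight. The coordinates of $Q$ divide $S$ into $O((|Q|+1)^4)$ simple sets, on each of which the weight is constant. Hence the weight of any simple set can be computed in time polynomial in $|Q|$ and $\log n$. Repeat the following two steps.
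\begin{enumerate}
\item By binary search for weighted quantiles, find $O(k)$ vertical lines such that, for each of the open slabs they determine, the squares with a vertical side in the slab weigh at most $W/(8k)$. Find $O(k)$ horizontal lines in the same way.
\item The lines form a grid with $O(k^2)$ relatively open faces of dimensions $0$, $1$, and $2$. Pick one point of $Y$ in each face that contains one. If some picked point has depth less than $W/(2k)$, add one such point to $Q$. Otherwise stop.
\end{enumerate}
If $Y$ has a cover of size at most $k$, then one of its squares contains at least $|Q|/k$ elements of $Q$. In that case
\[
2^{|Q|/k}\le W\le n\Bigl(1+\frac1{2k}\Bigr)^{|Q|}\le n\,e^{|Q|/(2k)},
\]
which gives $|Q|\le6k\ln n$. We may therefore declare failure once $|Q|$ exceeds this bound. In particular, all weights remain polynomial in $n$.

Suppose that the loop stops without failure, and consider a face $F$ with a picked point. A square that contains this point but not all of $F$ has a vertical side in the open vertical slab containing $F$, or a horizontal side in the open horizontal slab containing $F$. So the squares containing all of $F$ weigh at least $W/(2k)-2W/(8k)=W/(4k)$. Group the squares by the faces containing their lower-left and upper-right corners. There are $O(k^4)$ groups, each is simple, and the squares in a group contain the same faces. Replace each nonempty group by one member that carries the weight of the group. Every point of $Y$ still has depth at least $W/(4k)$, so Lemma~\ref{lem:net} yields a cover of size $O(k)$. The total time is polynomial in $\log n$.

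Let $\textsc{Cover}(Y)$ run this procedure for $k=1,\dots,h$ and take the first cover found; for empty $Y$ it takes the empty cover. It then discards the squares that contain no point of $Y$, and replaces each dummy $\{p\}$ by a real square containing $p$, if there is one. If $\textsc{Cover}(Y)$ succeeds, its output is an $O(1)$-approximate cover of $Y$ of size $O(h)$. If it fails, every cover of $Y$ has more than $h$ squares.

\subparagraph*{Exploring the tree.}
We start by visiting the root. At a visited node $v$, we run $\textsc{Cover}(E_v)$.
\begin{itemize}
\item If it succeeds, $v$ outputs the resulting cover, and we do not visit its children.
\item If it fails, we say that $v$ is \emph{split}. For each tile of each child $w$, the node $v$ outputs the at most four squares that Lemma~\ref{lem:long} gives for $S_v\setminus S_w$. We then visit all children.
\end{itemize}
Let $C$ be the set of all squares that are output. A leaf is never split, because it has $\OPT_v\le1$. By~\eqref{eq:child} and induction from the bottom, the outputs in the subtree of a visited node $v$ cover $E_v$. Thus $C$ covers $X$. A dummy that is long for a cell does not meet it, so split nodes need not output dummies. Hence $C$ uses a dummy only for a point that lies in no real square.

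A split node has $\OPT_v>h$. By~\eqref{eq:pack}, each of the $h$ levels has at most $4\,\OPT/h$ split nodes. So there are at most $4\,\OPT$ split nodes, and each outputs $O(1)$ squares. The other visited nodes have disjoint cells and output $O(\OPT_v)$ squares each. Applying~\eqref{eq:pack} again, we get $|C|=O(\OPT)$.

Each visit takes $\OO(1)$ time, so the exploration takes $\OO(\OPT+1)$ time. For a given $t\ge1$, we can also stop once more than $4t$ nodes have been split, and conclude that $\OPT>t$.

\subparagraph*{Local access to the solution.}
A node $v$ outputs only squares of $S_v$. The nodes that output a given square $s$ therefore lie on the four root-to-leaf paths of its corners. We find them in $\OO(1)$ time by running the exploration along these paths only. This answers membership queries.

Assign each square of $C$ to the first node, in preorder, that outputs it. Let $z_v$ be the number of squares assigned to $v$. Then
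\begin{equation}\label{eq:z}
\sum_vz_v=|C|,\qquad 0\le z_v=O(h),\qquad z_v=0\ \text{ if }E_v=\emptyset .
\end{equation}
To compute $z_v$ in $\OO(1)$ time, we run the exploration along the path to $v$, and then find the assignment of each square that $v$ outputs.

Finally, the algorithm reads $X$ and $S$ only through queries about simple sets. It therefore applies, with the same tree $\TT$, to any subinstance $(X',S')$ in which $X'$ and $S'$ are simple and $S'$ contains the dummies of $X'$. This proves the following lemma.

\begin{lemma}\label{lem:small}
There is a deterministic data structure with $\OO(1)$ worst-case update time that represents a cover $C$ with $|C|=O(\OPT)$. It tests membership in $C$ and evaluates any $z_v$ in $\OO(1)$ time, and it reports $C$ in $\OO(\OPT+1)$ time. Given $t\ge1$, in $\OO(t)$ time it either reports $C$ or concludes that $\OPT>t$. The last statement also holds for every subinstance $(X',S')$ as above.
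\end{lemma}

\subsection{Algorithm for Large OPT}\label{sec:large}

It remains to estimate $|C|=\sum_vz_v$ when $C$ is too large to list. Fix a parameter $u\in[1,n]$. We maintain a short implicit list of nodes that includes every $v$ with $E_v\ne\emptyset$, and we sample from this list.

\subsubsection{Data structures}

\subparagraph*{Labels and canonical rectangles.}
An ordered set of at most $n$ elements can be given strictly increasing integer labels from a range of size $O(n)$, with $O(\log^2n)$ deterministic worst-case time and label changes per update~\cite{Wil92,BFGKM17}. We do this for the $x$-order and for the $y$-order of $X$, breaking ties in a fixed way. The \emph{label} of a point is the resulting pair of integers. We add the labels to the range tree for $X$ as two more coordinates.

A \emph{canonical rectangle} is a product of two dyadic intervals of integers, that is, intervals of the form $[i2^j,(i+1)2^j)$. We work inside a canonical rectangle $R_0$ of side length $O(n)$ that contains all labels. There are $O(h^2)$ shapes of canonical rectangles, and those of the same shape are disjoint.

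For a rectangle $R$ of labels, partition each side into maximal dyadic intervals, and let $\DD(R)$ be the set of their products. This partitions $R$ into $O(h^2)$ canonical rectangles. Since two dyadic intervals are nested or disjoint,
\begin{equation}\label{eq:dyadic}
\DD(R\cap R')\ \text{ is the disjoint union of the sets }\ \DD(R''\cap R')\ \text{ over }R''\in\DD(R).
\end{equation}
Thus repeated intersection and decomposition does not multiply the number of pieces. This is why all nodes use the same labels.

\subparagraph*{Windows.}
Let $w$ be a child of $v$, and let $T$ be a tile of $\Gamma_w$. By Lemma~\ref{lem:long}, $r=T\setminus\bigcup(S_v\setminus S_w)$ is a rectangle. If $r$ contains points of $X$, we call the bounding rectangle of their labels a \emph{window} of $w$. Labels respect both coordinate orders, so a point of $X$ has its label in this window if and only if it lies in $r$. A node has at most eight windows, and we can compute them in $\OO(1)$ time. By~\eqref{eq:child}, a point of $X$ is in $E_v$ if and only if its label lies in some window of every non-root node on the path from the root to $v$.

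\subparagraph*{The implicit list.}
Let $n_v=|X\cap\Gamma_v|$. For a canonical rectangle $R$, let $X(v,R)$ be the set of points of $X\cap\Gamma_v$ with labels in $R$. Call the pair $(v,R)$ \emph{heavy} if $v$ is not a leaf and $|X(v,R)|>n_v/u$, and \emph{light} otherwise. Define a list $\LL(v,R)$ of nodes, with repetitions, as follows.
\begin{itemize}
\item If $(v,R)$ is light, then for each $p\in X(v,R)$ in $x$-order, list the nodes on the path from $v$ down to the leaf containing $p$.
\item If $(v,R)$ is heavy, list $v$, followed by $\LL(w,R')$ for every child $w$ of $v$, every window $\beta$ of $w$, and every $R'\in\DD(R\cap\beta)$, in a fixed order.
\end{itemize}
Let $\LL=\LL(\mathrm{root},R_0)$. We do not store these lists. Each node $v$ stores only a table of the lengths $|\LL(v,R)|$ for its heavy pairs. For a light pair, the length follows from one counting query.

A node $v$ has at most $\min\{u,n_v\}$ heavy pairs of each shape. Enlarging $R$ preserves heaviness, so we can enumerate the heavy pairs by a graph search that starts from $R_0$ and halves one side at a time. Each table entry is one plus a sum of $O(h^2)$ lengths at the children. Given the tables of the children, we can thus build the table of $v$ in $\OO(\min\{u,n_v\}+1)$ time. Since $\sum_vn_v\le hn$, all tables together take $\OO(n)$ time and space.

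\subparagraph*{Updates.}
We first update the labels, the range trees, and $\TT$. Call a node \emph{affected} if its subtree contains a newly created node, or if its cell contains the updated point, a relabeled point, or a corner of the updated square. There are $\OO(1)$ affected nodes.

The table of $v$ is determined by the subtree of $v$, the points of $X\cap\Gamma_v$ with their labels, and $S_v$. In particular, it does not depend on the long squares for $\Gamma_v$. None of these data change at an unaffected node. We rebuild the tables of the affected nodes from the bottom up, in $\OO(u)$ worst-case time.

\subsubsection{Approximating the optimal value}

A \emph{call} is an occurrence of a pair $(v,R)$ in the recursive expansion of $\LL$. It is \emph{nonempty} if $X(v,R)\neq\emptyset$. Empty calls are light and contribute nothing.

\begin{claim}\label{claim:list}
Each node has $O(h^4)$ nonempty calls. Every node $v$ with $E_v\neq\emptyset$ occurs in $\LL$. Moreover, $|\LL|=O(h^6(\OPT+n/u))$.
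\end{claim}
\begin{proof}
A call $(v,R)$ arises from a choice of windows $\beta_1,\dots,\beta_j$, one at each non-root node on the path to $v$. By~\eqref{eq:dyadic}, $R\in\DD(R_0\cap\beta_1\cap\dots\cap\beta_j)$, and each such $R$ occurs at most once for this choice. If the call is nonempty, the tiles that gave rise to the chosen windows have a common point. The sides of all tiles along the path lie on $O(h)$ axis-parallel lines, and the position of a point relative to these lines determines the tiles containing it. So only $O(h^2)$ choices give nonempty calls, and each gives $O(h^2)$ of them.

Next, let $p\in E_v$. Its label lies in a window of every non-root node on the path to $v$. Starting from the root call, we can therefore follow calls along this path whose rectangles contain the label of $p$, until we reach a light call or a heavy call at $v$. In both cases $v$ is listed.

For the length, note that every call satisfies $X(v,R)\subseteq E_v$. Thus heavy calls occur only at nodes with $\OPT_v\ge1$. By~\eqref{eq:pack}, there are at most $4h\,\OPT$ such nodes, so the heavy calls directly contribute $O(h^5\,\OPT)$ entries. A light call at a leaf contributes at most one entry, and only if $\OPT_v\ge1$, so the same bound covers these calls. A light call at any other node $v$ contributes at most $hn_v/u$ entries. These sum to $O(h^4\sum_vhn_v/u)=O(h^6n/u)$.
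\end{proof}

We can retrieve the entry at any position of $\LL$ in $\OO(1)$ time. We descend through heavy calls using the lengths, and finish with a selection query and a point location at a light call.

We can also compute the number $\mu_v$ of occurrences of a node $v$ in $\OO(1)$ time. We generate the nonempty calls along the path to $v$, level by level; by Claim~\ref{claim:list} there are $O(h^5)$ of them. A heavy call at $v$ accounts for one occurrence. A light call $(v',R)$ on the path, where possibly $v'=v$, accounts for $|X(v,R)|$ occurrences. There are no others.

Assume $X\ne\emptyset$. As in the estimator of Karp and Luby~\cite{KL83}, draw a uniformly random entry $v$ of $\LL$ and set $\xi=|\LL|\,z_v/\mu_v$. By~\eqref{eq:z} and Claim~\ref{claim:list}, all nodes with $z_v>0$ occur in $\LL$. Hence
\[
\mathbb E[\xi]=\sum_{v:\,\mu_v>0}\frac{\mu_v}{|\LL|}\cdot\frac{|\LL|\,z_v}{\mu_v}=|C|.
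\]
Using $z_v=O(h)$ and $\OPT\le|C|$, we obtain:

\begin{lemma}\label{lem:large}
For any $u\in[1,n]$, there is a deterministic data structure with $\OO(u)$ worst-case update time from which we can draw, in $\OO(1)$ time, a random number $\xi$ with $\mathbb E[\xi]=|C|$ and $0\le\xi=O(h^7(|C|+n/u))$.
\end{lemma}

\subparagraph*{Combining the algorithms.}
Let $\lambda\ge1$ and $t=\lceil\sqrt{n/(\lambda u)}\rceil$. We first apply Lemma~\ref{lem:small} with this $t$. If it reports $C$, we return $|C|$.

Otherwise $|C|\ge\OPT>t$. Put $D=|C|+\lambda t$. Since $n/u\le\lambda t^2$, the number $\xi$ lies in a range $[0,\Lambda]$ with $\Lambda=O(h^7tD)$, and its mean is at most $D$. By the Chernoff bound, the average $\bar\xi$ of $m$ independent copies satisfies
\[
\Pr\bigl[\,|\bar\xi-|C||>\eps D\,\bigr]\le2\exp\bigl(-\eps^2mD/(3\Lambda)\bigr)\qquad(0<\eps\le1).
\]
So the error is at most $\eps D$ w.h.p.\ for some $m=O(\eps^{-2}h^8t)$. For $\lambda=1$, this error is at most $2\eps|C|$. For general $\lambda$, we take $\eps=1/2$ and return $2\bar\xi+\lambda t$, which lies between $|C|$ and $3|C|+2\lambda t\le5\lambda|C|$. The query takes $\OO(t)$ time in either case. For $u=(n/\lambda)^{1/3}$ we have $t=O(u)$, so we can afford a query after every update.

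\begin{theorem}\label{thm:main}
For any $u\in[1,n]$, there is a data structure for set cover with at most $n$ points and axis-aligned squares that has $\OO(n)$ space and preprocessing time, and supports insertions and deletions of points and squares in $\OO(u)$ worst-case time. Whenever a cover exists, it represents a cover $C$ with $|C|=O(\OPT)$ and supports
\begin{enumerate}
\item membership queries in $\OO(1)$ time and reporting in $\OO(\OPT+1)$ time, deterministically;
\item a $(1\pm\eps)$-approximation of $|C|$ w.h.p.\ in $\OO(\sqrt{n/u})$ time, for any fixed $\eps>0$;
\item an $O(\lambda)$-approximation of $\OPT$ w.h.p.\ in $\OO(1+\sqrt{n/(\lambda u)})$ time, for any $\lambda\in[1,n]$.
\end{enumerate}
In particular, an $O(1)$-approximate cover and a $(1\pm\eps)$-approximation of its size can be maintained in $\OO(n^{1/3})$ worst-case time per update, and an $O(\lambda)$-approximation of $\OPT$ in $\OO((n/\lambda)^{1/3})$ worst-case time per update.
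\end{theorem}

\section{Deciding Feasibility and Removing Randomization}\label{sec:det}

We now decide whether the real squares cover $X$, and approximate $\OPT$ without sampling. As in~\cite{CH21,CHSX22}, we preprocess small cells for rectangle queries. Lemma~\ref{lem:small} lets us do so in near-linear time without losing a factor $n^\delta$.

\subparagraph*{Data structures.}
We keep the structures of Section~\ref{sec:small} and the labels. Consider a node $v$ with $n_v\le u$, and let $Y=X\cap\Gamma_v$. We identify points with their labels, so that all coordinates are distinct. Call a point of $Y$ \emph{bare} if it lies in no real square of $S_v$. We find the bare points in $\OO(n_v+1)$ time and store them in a range tree at $v$.

For $A\subseteq Y$, let $f(A)$ be the minimum number of squares of $S_v$ that cover $A$. This function is monotone and subadditive, and $f(A)\le|A|$ because of the dummies. We want to approximate $f(Y\cap r)$ for a query rectangle $r$ in $\OO(1)$ time.

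Build a two-dimensional range tree on $Y$. Its canonical subsets are simple and have total size $\OO(n_v)$. Split $r$ at the lowest common ancestor of its $x$-range in the primary tree, and split each half in the same way in a secondary tree. This writes $Y\cap r$ as a union of at most four sets $A\cap q$, where $A$ is a canonical subset and $q$ is a quadrant. By monotonicity and subadditivity, it suffices to approximate $f(A\cap q)$. We describe this for quadrants unbounded to the left and downward; the other three types are symmetric.

Fix $A$ and a power of two $k$ with $1\le k<2|A|$, and let $g=\lfloor|A|/k\rfloor$. For $0\le i,j\le g$, let $A_{ij}$ consist of the points of $A$ that are among the first $ik$ in $x$-order and among the first $jk$ in $y$-order. Let $c$ be the approximation factor of Lemma~\ref{lem:small}. We \emph{test} $(i,j)$ by applying that lemma to $(A_{ij},S_v)$ with $t=k$. The outcome is \emph{low} if we get a cover of size at most $ck$, and \emph{high} otherwise. Low implies $f(A_{ij})\le ck$, and high implies $f(A_{ij})>k$.

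Start at $(i,j)=(0,g)$, and repeat the following while $i\le g$ and $j\ge0$. If the test of $(i,j)$ is low, mark all pairs $(i,j')$ with $j'\le j$ as low and increase $i$. Otherwise mark all pairs $(i',j)$ with $i'\ge i$ as high and decrease $j$. Every pair receives exactly one mark, and by monotonicity the marks imply the same inequalities as the tests. We store only the staircase separating the two marks. There are at most $2g+1$ tests, so the time is $\OO(|A|)$. Over all $A$ and $k$, it is $\OO(n_v)$.

For a query $q$, return $0$ if $A\cap q$ is empty. Otherwise, for each $k$, round the two ranks that define $q$ down to multiples of $k$. This gives a set $A_{ij}\subseteq A\cap q$ that misses fewer than $2k$ points. Take the smallest $k$ for which this pair is marked low. One exists, since high is impossible for $k\ge|A|$. Then
\[
k/2<f(A\cap q)\le(c+2)k,
\]
where the left inequality follows from the high mark at $k/2$, or is trivial if $k=1$. We return $(c+2)k$.

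The validity of this structure depends only on $S_v$ and on the points of $Y$ with their labels. After an update we rebuild it at the affected nodes with $n_v\le u$, as defined in Section~\ref{sec:large}. This takes $\OO(u)$ worst-case time.

\subparagraph*{Answering a query.}
Let $V$ be the set of highest nodes with $n_v\le u$. Their cells partition $[0,1)^2$. Each level has at most $n/u$ nodes with $n_v>u$, so $|V|=O(hn/u)$, and we find $V$ by a search from the root. A point lies in no real square if and only if it is a bare point of $E_v$ for some $v\in V$. We check this with at most eight range queries per node.

For the size, we apply Lemma~\ref{lem:small} with $t=|V|$. If it reports $C$, we return $|C|$. Otherwise $\OPT>|V|$. Since $\OPT_v=f(E_v)$, at most eight rectangle queries per node give a number $Z$ with
\[
\sum_{v\in V}\OPT_v\le Z\le O(1)\sum_{v\in V}\OPT_v=O(\OPT),
\]
by~\eqref{eq:pack}. By Lemma~\ref{lem:long}, at most $32$ squares per cell cover the points outside the sets $E_v$. Hence $\OPT\le Z+32|V|=O(\OPT)$, and we return $Z+32|V|$.

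\begin{theorem}\label{thm:det}
For any $u\in[1,n]$, there is a deterministic data structure for set cover with at most $n$ points and axis-aligned squares that has $\OO(u)$ worst-case update time and, in $\OO(n/u)$ time, decides whether a cover exists and, if so, returns an $O(1)$-approximation of $\OPT$. Membership and reporting are as in Theorem~\ref{thm:main}. In particular, feasibility and an $O(1)$-approximation can be maintained deterministically in $\OO(\sqrt n)$ worst-case time per update.
\end{theorem}

\section{Reduction from Online Matrix-Vector Multiplication}\label{sec:omv}

In the OMv problem~\cite{HKNS15}, we are given an $N\times N$ Boolean matrix and then $N$ Boolean vectors, one at a time. We must output the Boolean product with each vector before seeing the next. The construction below follows Dallant and Iacono~\cite{DI22}. We include it with parameters that match the entire trade-offs of Theorems~\ref{thm:main} and~\ref{thm:det}, and to make clear where feasibility matters.

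\begin{theorem}\label{thm:omv}
Let $0\le x\le y$ and $0\le\alpha<1$ be constants. Suppose that a data structure for points and squares has polynomial preprocessing time, $O(n^x)$ amortized update time, and $O(n^y)$ query time, and that each query is correct with probability at least $2/3$. Suppose also that either
\begin{enumerate}
\item[(a)] it returns an $O(n^\alpha)$-approximation of $\OPT$ on instances that are feasible at all times, and $x+2y<1-\alpha$; or
\item[(b)] it decides feasibility, and $x+y<1$.
\end{enumerate}
Then OMv has a randomized algorithm with total time $O(N^{3-\eta})$ for some $\eta>0$.
\end{theorem}
\begin{proof}
Choose small constants $\gamma,\kappa>0$, and set $n=\lceil N^\kappa\rceil$, $a=\lceil n^{x+\gamma}\rceil$, and $b=\lceil n^{y+\gamma}\rceil$. Cut the matrix into $O(N^2/(ab))$ blocks with $a$ rows and $b$ columns, padding with zeros. We build one instance for each block $M$, without dummy squares.

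In case (a), let the answers lie between $\OPT$ and $\rho\,\OPT$ for an integer $\rho=O(n^\alpha)$. Put $K=\rho(b+2)+1$ and $\Delta=4(a+K)$. For each entry $M_{ij}=1$, create the $K$ points $(j\Delta+4k,\,4i)$ for $1\le k\le K$. Center a square of side length $2$ at each point. It contains no other point, and these squares keep the instance feasible. The size of the instance is $O(abK)=O(n^{x+2y+\alpha+3\gamma})$, which is at most $n$ for small $\gamma$ and large $N$.

When a vector arrives, let $w\in\{0,1\}^b$ be its part for this block. With at most $b$ updates, arrange that the square $[j\Delta,(j+1)\Delta-1]\times[0,\Delta-1]$ is present exactly when $w_j=0$. This square covers precisely the points of column $j$. For each row $i$, insert two large squares that cover exactly the points above and below the line at height $4i$, make a query, and delete the two squares.

If $(Mw)_i=0$, the column squares and the two large squares cover all points, so $\OPT\le b+2$. If $(Mw)_i=1$, some $K$ points lie only in their own small squares, so $\OPT\ge K$. The query distinguishes these cases. In case (b), take $K=1$ and omit the small squares. The size is then $O(n^{x+y+2\gamma})\le n$, and the instance is feasible at the query exactly when $(Mw)_i=0$.

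Since $a\le b$, the time per block and vector is $O(bn^x+an^y)=O(ab/n^\gamma)$. We run $O(\log N)$ independent copies and take majorities, so that all answers are correct with high probability. Preprocessing takes $N^2n^{O(1)}\log N=O(N^{2.5})$ time for small $\kappa$. The rest takes $O(N^{3-\kappa\gamma}\log N)$ time.
\end{proof}

Setting $x=y$ gives the exponent $(1-\alpha)/3$ in case (a) and $1/2$ in case (b). Theorems~\ref{thm:main} and~\ref{thm:det} attain both.

\end{document}
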